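# Exact Decomposition of Explained Variation in Linear and Generalized Linear Mixed Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Schreck and Wiesenfarth split the sample variance of the response in a Gaussian variance components model into fixed-effect, random-effect, cross and residual terms. They left open the extension to correlated random effects and to generalized linear mixed models (GLMMs). We give both extensions. For any smooth link onto the real line and any scale family of random effects, the exact maximum likelihood or restricted maximum likelihood (REML) fit decomposes a total variation that is fixed before fitting. For canonical links this total is the null deviance, and in the Gaussian case the four original terms are recovered. The measure of variation is essentially unique for each link, and only the canonical link makes its residual loss non-negative at every centre.

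We also study bias. The original terms add up at the REML estimates, whereas they are unbiased at the true variance components. We show that the REML terms are biased, and we bound the bias of the total explained variation uniformly over all designs, at the optimal rate in the residual degrees of freedom. Finally, we construct a decomposition for linear mixed models that is both exact and unbiased when the covariance parameters are unknown.

## 1 Introduction

In the linear model, least squares splits the total sum of squares into an explained and a residual part. This identity gives $R^2$ its meaning as a proportion. Generalized linear models (GLMs) with canonical link have a counterpart in which deviances replace sums of squares [1, 2], and a related deviance decomposition exists for finite mixtures of GLMs [3].

For mixed models, the common measures are ratios of estimated variances [4, 5] or compare residual variation with that of a reference model [6, 7]. Their ingredients need not add up to the variation in the data. Schreck and Wiesenfarth [8], following an observation in [9], proved an exact identity for the linear mixed model (LMM) with independent random effects and homoscedastic errors. At the REML estimates, the sample variance of the response equals the sum of three explained terms and the residual variance.

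That result has two limitations. The first is its range: its authors name correlated random effects and GLMMs as future work. The closest later identity that we know of is due to Qin et al. [10]. They integrate out the random effects, fit a quasi-GLM in a second step, and decompose the weighted sum of squares of its working response. Their total depends on the fit, and they assign no share to the random effects.

The second limitation concerns bias. The terms in [8] are unbiased when evaluated at the true variance components, but they add up when evaluated at the REML estimates. Neither version is shown to have both properties.

The natural goal is an exact and unbiased decomposition for every mixed model. We determine how far this goal can be reached.

1. For the LMM, exactness is equivalent to a single score equation. This covers correlated random effects, correlated errors and boundary estimates (Theorem 3.1).
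2. The REML terms are biased. The bias of their explained total has a bound that involves the design only through the residual degrees of freedom and the number of components (Theorem 3.2).
3. A corrected decomposition is exact for every data set and unbiased at every parameter value, provided the covariance parameters are identified (Theorem 3.3).
4. An exact decomposition holds in the GLMM, for canonical and non-canonical links (Theorem 4.2). Its measure of variation is essentially the only possible one (Theorem 4.3). Unbiasedness cannot be extended to binary responses.

All proofs are in the Supplemental Material.

## 2 Preliminaries

### 2.1 Linear Mixed Model and Notation

Let
$$
y=\mu\mathbf 1+X\beta+Zu+\varepsilon,\qquad u\sim\mathcal N(0,D),\qquad \varepsilon\sim\mathcal N(0,R),\tag{1}
$$
with $u$ and $\varepsilon$ independent, $D\succeq0$ and $R=\sigma^2R_0\succ0$. We assume that $\tilde X=(\mathbf 1,X)$ has full column rank $k+1<n$. Put $K=ZDZ^\top$, $V=K+R$ and
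$$
P=V^{-1}-V^{-1}\tilde X(\tilde X^\top V^{-1}\tilde X)^{-1}\tilde X^\top V^{-1},\qquad \Psi=Pyy^\top P-P.
$$
Then $P\tilde X=0$ and $PVP=P$. The *error contrasts* are $z=O^\top y$, where the columns of $O$ form an orthonormal basis of the orthogonal complement of the column space of $\tilde X$. Their log-likelihood $\ell_R(D,R)$ has differential $\frac12\operatorname{tr}(\Psi\,dV)$.

The generalized least squares estimator $\hat\beta$ and the best linear unbiased predictor $\tilde u=DZ^\top Py$ have covariance matrices $\Sigma_{\hat\beta}$ and $\Sigma_{\tilde u}=DZ^\top PZD$. A dot marks evaluation at the fitted parameters.

For $W\succ0$ define the weighted centring matrix
$$
C_W=W-W\mathbf 1\mathbf 1^\top W/(\mathbf 1^\top W\mathbf 1).
$$
In model (1) we use $C=C_W$ with $W=R_0^{-1}$. This is ordinary centring when $R_0=I$.

### 2.2 Explained Variation in the Variance Components Form

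Let $\hat\sigma_y^2=y^\top Cy/(n-1)$ and $\Sigma_{XZ}=X^\top CZ/(n-1)$, and define $\Sigma_X$ and $\Sigma_Z$ in the same way. The estimands in [8] are $\beta^\top\Sigma_X\beta$, $u^\top\Sigma_Zu$ and $2\beta^\top\Sigma_{XZ}u$. They are predicted by
$$
\begin{aligned}
\hat S_X^2&=\hat\beta^\top\Sigma_X\hat\beta-\operatorname{tr}(\Sigma_X\Sigma_{\hat\beta}),\\
\tilde S_Z^2&=\tilde u^\top\Sigma_Z\tilde u+\operatorname{tr}\{\Sigma_Z(D-\Sigma_{\tilde u})\},\\
\tilde S_{X\times Z}^2&=2\hat\beta^\top\Sigma_{XZ}\tilde u .
\end{aligned}
$$
The *variance components form* has $R_0=I$ and $D=\operatorname{diag}(\sigma_1^2I,\dots,\sigma_d^2I)$. The main theorem of [8] states that, in this form, the REML fit satisfies
$$
\hat\sigma_y^2=\dot S_X^2+\dot S_Z^2+\dot S_{X\times Z}^2+\dot\sigma^2.\tag{2}
$$

### 2.3 Generalized Linear Mixed Model

Given $u$, let the $y_i$ be independent observations from an exponential dispersion family, with
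$$
m_i=\mathbb E[y_i\mid u]=h(\eta_i),\qquad \operatorname{var}(y_i\mid u)=\phi\,v(m_i)/w_i,\qquad \eta=\mu\mathbf 1+X\beta+Zu.\tag{3}
$$
The weights $w_i>0$ are known and have sum $w_+$. The inverse link $h$ is a smooth bijection from $\mathbb R$ onto the open interval $\mathcal M$ of means, with $h'>0$. We write $g=h^{-1}$ and set $g=\pm\infty$ at the endpoints of $\mathcal M$. With
$$
q=h'/v(h),\qquad \omega=h'^2/v(h),
$$
the conditional density satisfies $\partial\log f(y\mid\eta)/\partial\eta_i=w_i(y_i-m_i)q(\eta_i)/\phi$. The link is canonical, up to an affine change of $\eta$, exactly when $q$ is constant.

The law $G$ of $u$ ranges over any family that is closed under $u\mapsto tu$ for $t>0$. Gaussian effects with unstructured, spatial or kinship covariances are included, as are non-Gaussian effects.

Maximum likelihood (ML) maximizes $L=\int f(y\mid\eta)\,dG(u)$. REML maximizes $L_R=\int L\,d\mu\,d\beta$, which agrees with the usual definition in model (1) [11]. The dispersion $\phi$ may be known or estimated. We write $\dot{\mathbb E}$ for expectation given $y$ under the fit. It averages over $u$ for ML, and over $(\mu,\beta,u)$ with a flat prior on $(\mu,\beta)$ for REML.

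## 3 Explained Variation in the Linear Mixed Model

### 3.1 Decomposition for General Covariance Structures

The first result gives the exact remainder in (2) at an arbitrary parameter value.

**Theorem 3.1.** *For every $y$ and every $(D,R)$ in model (1),*
$$
\hat\sigma_y^2=\hat S_X^2+\tilde S_Z^2+\tilde S_{X\times Z}^2+\sigma^2+\frac{2\sigma^2}{n-1}\,\frac{d}{dt}\ell_R(t^2D,tR)\Big|_{t=1}.\tag{4}
$$
*Hence (2) holds at every local maximizer of $\ell_R$ over any parameter set that is closed under $(D,R)\mapsto(t^2D,tR)$, $t>0$.*

Any model with a free scale for $D$ and a free scale for $R$ qualifies. The estimate $\dot D$ may be singular. The matrix $R_0$ may contain unknown parameters, in which case $C$ is evaluated at their estimates.

The weighting in $C$ cannot be avoided. Suppose there are no random effects and $C$ is replaced by a symmetric matrix $A$ with $A\mathbf 1=0$. If $\hat\sigma_y^2-\hat S_X^2$ is a function of the error contrasts for every design with one covariate, then $A$ is a multiple of $C$.

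### 3.2 Bias of the REML Terms

The expectation of $\hat\sigma_y^2$ equals $\sigma^2$ plus the expectations of the three estimands. By (2), the explained total $\dot S_X^2+\dot S_Z^2+\dot S_{X\times Z}^2$ therefore has bias $\sigma^2-\mathbb E\dot\sigma^2$.

**Theorem 3.2.** *Consider the variance components form with $d\ge1$ components and $\nu=n-\operatorname{rank}(\tilde X,Z)\ge1$. Let $\dot\sigma^2$ come from a global maximizer of $\ell_R$.*

*(a) If some column of $Z$ lies outside the column space of $\tilde X$, then $\mathbb E\dot\sigma^2<\sigma^2$ at $D=0$.*

*(b) There is an absolute constant $c_0$ such that, for all designs with $\nu\ge c_0d\log(2d)$ and all parameter values,*
$$
\mathbb E\Big(\frac{\dot\sigma^2}{\sigma^2}-1\Big)^2\le \frac{c_0\,d\log(2d)}{\nu}.
$$

The explained total thus has bias at most $\sigma^2\{c_0d\log(2d)/\nu\}^{1/2}$. Section 5 shows that the rate $\nu^{-1/2}$ is attained.

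Earlier theory for variance components is asymptotic [12], or treats one random effect with constants that depend on the spectrum of the design [13]. Part (b) allows crossed, unbalanced and collinear designs. It does not require the individual $\sigma_i^2$ to be identifiable.

### 3.3 An Exact and Unbiased Decomposition

Let $R_0$ be known, and let $D_\theta=\sum_{i=1}^d\theta_iD_i$ for known symmetric matrices $D_i$. This includes unstructured covariance blocks. With $\theta_0=\sigma^2$, $V_0=R_0$ and $V_i=ZD_iZ^\top$, we have $V_\theta=\sum_{i=0}^d\theta_iV_i$. Assume that $\Theta=\{\theta:\theta_0>0,\ D_\theta\succeq0\}$ has non-empty interior.

Fix a non-random working value $\theta^*\in\Theta$, which need not be correct. At $\theta^*$ compute $P$, $\Psi$ and $\tilde\gamma=(\hat\beta^\top,\tilde u^\top)^\top=By$. Put
$$
F_{ij}=\operatorname{tr}(PV_iPV_j),\qquad U_i=\operatorname{tr}(\Psi V_i),\qquad \check\theta=\theta^*+F^+U,
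$$
where $F^+$ is the Moore–Penrose inverse. The matrix $F$ is invertible exactly when the error contrasts identify $\theta$. In that case $\check\theta$ is Rao's minimum norm quadratic unbiased estimator [14].

For a quadratic estimand $Q=\gamma^\top M\gamma$, with $\gamma=(\beta^\top,u^\top)^\top$ and $M$ symmetric, define
$$
\check Q=\tilde\gamma^\top M\tilde\gamma-\operatorname{tr}(MBV_{\check\theta}B^\top)+\operatorname{tr}(M_{uu}D_{\check\theta}).\tag{5}
$$
Trace corrections of this type are familiar for quadratic forms in fixed effects [15]. Let $\check S_X^2$, $\check S_Z^2$ and $\check S_{X\times Z}^2$ be (5) for the three estimands of Section 2.2, and let $\check\sigma^2=\check\theta_0$. A *competitor* of a predictor is one that differs from it by a function of the error contrasts.

**Theorem 3.3.** *(a) For every $y$ and every $\theta^*\in\Theta$,*
$$
\hat\sigma_y^2=\check S_X^2+\check S_Z^2+\check S_{X\times Z}^2+\check\sigma^2.\tag{6}
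$$
*(b) If $F$ is invertible, then $\check\sigma^2$ and every $\check Q$ are unbiased at all $(\mu,\beta,\theta)$. If $F$ is singular, each of them is unbiased whenever it has an unbiased competitor.*

*(c) When one of these predictors is unbiased, it has the smallest mean squared error at $\theta=\theta^*$ among its unbiased competitors.*

No term in (6) is defined as a remainder. The four terms are constructed separately, and they still add up. Since (5) is linear in $M$, the covariate-wise shares of [8] also have unbiased versions that sum to the explained total.

If $\theta^*$ is replaced by a solution of the REML equations $U=0$, then (6) becomes (2). This data-dependent choice is the source of the bias in Theorem 3.2.

## 4 Explained Variation in the Generalized Linear Mixed Model

### 4.1 Main Result – Decomposition

The measure of variation has to be adapted to the link. For a centre $a\in\mathbb R$ define
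$$
\tau_a(x)=2\int_a^{g(x)}(s-a)\,\omega(s)\,ds,\qquad \rho_a(y,m)=\tau_a(y)-\tau_a(m)-\tau_a'(m)(y-m).\tag{7}
$$
The *variation* of a vector $x$ is
$$
T(x)=\min_a\sum_iw_i\tau_a(x_i),
$$
and $a(x)$ denotes the minimizer. We assume that $y$ is not constant and that every $\tau_a(y_i)$ is finite. The total $T(y)$ depends only on the responses, the weights, the variance function and the link.

For the canonical link, $\tau_a(x)$ is the unit deviance of $x$ from $h(a)$, and $\rho_a(y,m)$ is the unit deviance of $y$ from $m$. Then $T(y)$ is the null deviance.

The estimand for the explained variation is $T(m)$. The next lemma writes it as a quadratic form, which allows it to be shared between fixed and random effects. Let $\eta(t)=\alpha(t)\mathbf 1+t\eta$ for $0\le t\le1$, where $\alpha(t)$ is chosen so that $h(\eta(t))$ has centre $a(m)$. Put $W_t=\operatorname{diag}\{w_i\omega(\eta_i(t))\}$.

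**Lemma 4.1.** *The matrix $\Gamma=\int_0^12t\,C_{W_t}\,dt$ is positive semidefinite, satisfies $\Gamma\mathbf 1=0$, and gives*
$$
T(m)=\eta^\top\Gamma\eta=\beta^\top X^\top\Gamma X\beta+u^\top Z^\top\Gamma Zu+2\beta^\top X^\top\Gamma Zu .
$$

Now let $a=a(y)$, $\bar m=h(a(m))$ and $\dot\beta=\dot{\mathbb E}\beta$. Set $\iota=0$ for ML and $\iota=1$ for REML, and define
$$
\begin{aligned}
\dot T_X&=\dot{\mathbb E}\big[\beta^\top X^\top\Gamma X\beta+2(\beta-\dot\beta)^\top X^\top\Gamma Zu\big]-2\iota k\phi,\\
\dot T_Z&=\dot{\mathbb E}\big[u^\top Z^\top\Gamma Zu\big],\\
\dot T_{X\times Z}&=2\dot\beta^\top X^\top\dot{\mathbb E}[\Gamma Zu],\\
\dot T_\varepsilon&=\dot{\mathbb E}\Big[\sum_iw_i\rho_a(y_i,m_i)+w_+\tau_a(\bar m)\Big]-2\iota\phi .
\end{aligned}
$$
For ML we have $\beta=\dot\beta$, so the first three terms are simply the fitted conditional expectations of the three estimands in Lemma 4.1.

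We use the following regularity condition.

**(R)** These expectations are finite, and the integral defining the likelihood, with $\eta$ replaced by $a\mathbf 1+t(\eta-a\mathbf 1)$, may be differentiated under the integral sign at $t=1$.

Section S.7 verifies (R) for the standard families with Gaussian random effects. For REML the verification assumes that the data are not separated.

**Theorem 4.2.** *In model (3), under (R), every ML or REML fit satisfies*
$$
T(y)=\dot T_X+\dot T_Z+\dot T_{X\times Z}+\dot T_\varepsilon.\tag{8}
$$
*For model (1) with $R_0=I$, with all covariance parameters fitted by REML, the terms of (8) equal $n-1$ times the corresponding terms of (2).*

The proof differentiates the likelihood along a rescaling of the linear predictor. The same device underlies parameter-expanded EM algorithms [16]. It needs no independence between clusters.

### 4.2 Uniqueness of the Measure of Variation

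One might prefer to decompose the deviance or the sum of squares under every link. The next theorem shows that there is no such freedom, even without random effects. In it, the condition $\sum_iw_i\chi(y_i)=0$ fixes the centre of the sample. For example, $\chi(y)=y-h(a)$ fixes the arithmetic mean.

**Theorem 4.3.** *Let $\tau,e,\chi$ be real functions on $\mathcal M$, where $\chi$ takes both signs and $e$ has minimum value $0$ at $h(a)$. Let $\rho$ be a real function on $\mathcal M^2$ with $\rho(m,m)=0$ and $\rho(y,m)=o(|y-m|)$ as $y\to m$. Suppose that*
$$
\sum_iw_i\tau(y_i)=\sum_iw_ie(m_i)+\sum_iw_i\rho(y_i,m_i)
$$
*whenever $w_i>0$, $y_i\in\mathcal M$, $\sum_iw_i\chi(y_i)=0$, and the $m_i$ solve the likelihood equations of a GLM with an intercept and at most one covariate. Then $e=c\tau_a$ and $\rho=c\rho_a$ for some $c\ge0$, and $\tau-e$ is a multiple of $\chi$.*

*Moreover, $\rho_a\ge0$ on $\mathcal M^2$ for all $a$ if and only if the link is canonical up to an affine change of $\eta$.*

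In particular, the deviance decomposes in this way at all centres only under the canonical link. For discrete families the theorem concerns formulas that, like the deviance, are meant to hold for grouped responses anywhere in $\mathcal M$.

### 4.3 Coefficient of Determination and Its Components

Equation (8) leads to $\dot R^2=1-\dot T_\varepsilon/T(y)$. For an ML fit with canonical link, the explained total and $\dot T_\varepsilon$ are both non-negative, so $0\le\dot R^2\le1$.

For an ML fit with any link, a column $x_j$ of $X$ receives the share $\dot{\mathbb E}[\beta_jx_j^\top\Gamma\eta]$. A block $Z_j$ of $Z$ receives $\dot{\mathbb E}[u_j^\top Z_j^\top\Gamma\eta]$. These shares sum to $\dot R^2\,T(y)$. They extend Pratt's allocation [17] by a path integral in the manner of Aumann and Shapley [18].

Theorem 3.3 has no analogue for binary data. Take a logistic model with two groups and $u=0$. The expectation of any statistic is a polynomial in the two success probabilities $p_1,p_2$. However, $\partial T(m)/\partial p_1$ is a positive multiple of $g(p_1)-a(m)$, which is unbounded as $p_1\to0$. Thus $T(m)$ has no unbiased estimator.

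## 5 Examples

**Paired observations.** Take a random intercept model with $\nu$ groups of size two and $k=0$. Let MSB and MSE be the mean squares between and within groups. REML pools them when MSB is smaller than MSE, so
$$
\dot\sigma^2=\mathrm{MSE}-\frac{\nu-1}{2\nu-1}(\mathrm{MSE}-\mathrm{MSB})_+ .
$$
At $D=0$, the variable $\sqrt\nu(\mathrm{MSE}-\mathrm{MSB})$ has bounded second moment and converges in law to $\mathcal N(0,4\sigma^4)$. The bias of $\dot S_Z^2$ is therefore asymptotic to $\sigma^2/\sqrt{2\pi\nu}$, so the rate in Theorem 3.2 cannot be improved. In contrast, (6) has $\check\sigma^2=\mathrm{MSE}$ for every working value.

**Common families.** The table lists the total that is decomposed in (8).

| Family and link | $\omega(s)$ | $T(y)$ |
|---|---|---|
| Gaussian, identity | $1$ | weighted centred sum of squares of $y$ |
| Poisson, log | $e^s$ | null deviance |
| Binomial, logit | $e^s/(1+e^s)^2$ | null deviance |
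| Gamma, log | $1$ | weighted centred sum of squares of $\log y$ |
| Binomial, probit | $\Phi'(s)^2/\{\Phi(s)\Phi(-s)\}$ | obtained from (7) by numerical integration |

## 6 Discussion

The decomposition of [8] rests on one property of a likelihood fit: it cannot be improved by rescaling. This property carries the result to correlated random effects and to GLMMs, once variation is measured on the scale that the link prescribes. Unbiasedness is a separate requirement. It can be combined with exactness in the LMM, but not for binary responses.

Some limitations remain. Identity (8) concerns the exact likelihood and need not hold exactly after a Laplace approximation. The unbiased terms in (6) can be negative, and their efficiency depends on the working value. Theorem 3.2 controls the explained total rather than its three parts, and we have not determined its best dependence on $d$.

## Supplemental Material

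### S.1 Proof of Theorem 3.1

The fitted fixed part, including the intercept, is $y-VPy$, with covariance $V-VPV$. Also $Z\tilde u=KPy$, with covariance $KPK$. Since $C\mathbf 1=0$, the three explained terms have sum $1/(n-1)$ times
$$
(y-RPy)^\top C(y-RPy)-\operatorname{tr}\{C(V-VPV)\}+\operatorname{tr}\{C(K-KPK)\}.
$$
The definition of $C$ and $\mathbf 1^\top P=0$ give $CRP=\sigma^2P$ and $\operatorname{tr}(CR)=(n-1)\sigma^2$. Using $P=PVP$, the quadratic form equals
$$
y^\top Cy-2\sigma^2y^\top Py+\sigma^2y^\top PRPy=y^\top Cy-\sigma^2y^\top P(2K+R)Py .
$$
Because $VPV-KPK=KPR+RPK+RPR$, the two trace terms sum to
$$
-(n-1)\sigma^2+\sigma^2\operatorname{tr}\{P(2K+R)\}.
$$
The total is $y^\top Cy-(n-1)\sigma^2-\sigma^2\operatorname{tr}\{\Psi(2K+R)\}$. The derivative in (4) equals $\frac12\operatorname{tr}\{\Psi(2K+R)\}$, which proves (4). At a local maximizer this derivative vanishes. ∎

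For the remark after the theorem, write $y=\hat\mu\mathbf 1+\hat\beta x+RPy$. Apart from functions of the error contrasts, $(n-1)(\hat\sigma_y^2-\hat S_X^2)$ equals $2\hat\beta x^\top ARPy$. Hence $x^\top AR\xi=0$ whenever $\xi\perp\mathbf 1$ and $\xi\perp x$.

It follows that every non-zero $\xi\perp\mathbf 1$ is an eigenvector of $AR$, so $AR$ is a multiple of the identity on $\mathbf 1^\perp$. It also annihilates $R^{-1}\mathbf 1$. The matrix $CR$ has the same two properties, so $A$ is a multiple of $C$.

### S.2 Proof of Theorem 3.2

Let $N=n-k-1$. In this section $V=\sigma^2I+\sum_i\sigma_i^2K_i$ is the covariance of $z\in\mathbb R^N$, where $K_i=O^\top Z_iZ_i^\top O$ and $Z_i$ is the $i$th block of $Z$. Write $p_V$ for the $\mathcal N(0,V)$ density.

The $K_i$ have a common null space of dimension $\nu$, in which $z$ almost surely has a non-zero component. The likelihood therefore tends to zero as $\sigma^2\to0$ or $\|V\|\to\infty$, and a maximizer $\dot V$ exists.

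**Part (a).** Put $s^2=\|z\|^2/N$. Optimality under rescaling gives $z^\top\dot V^{-1}z=N$. Comparing the likelihood with its value at $s^2I$ then gives
$$
(\dot\sigma^2)^N\le\det\dot V\le(s^2)^N.
$$
The second inequality is strict if $z^\top K_iz>s^2\operatorname{tr}K_i$ for some $i$, because the likelihood then increases from $s^2I$ in the direction $K_i$. Some $K_i$ is non-zero and singular, so this event has positive probability. At $D=0$ we have $\mathbb Es^2=\sigma^2$, which proves (a).

**Part (b).** We follow the bracketing approach to likelihood ratios [19]. The task is to construct brackets whose number does not depend on the design. Below, $c$ denotes absolute constants, and $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Define
$$
\delta^2(V,V')=\log\det\tfrac{V+V'}2-\tfrac12\log\det(VV')=\sum_j\log\cosh\big(\tfrac12\log\lambda_j\big),
$$
where the $\lambda_j$ are the eigenvalues of $V^{-1}V'$. We use three facts.

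- The function $\delta$ is a congruence-invariant metric on positive definite matrices (Sra [20]).
- A Gaussian integral gives $\int\sqrt{p_Vp_{V'}}=\exp\{-\delta^2(V,V')/2\}$.
- If $V'=V^{1/2}(I+\Delta)^{\pm1}V^{1/2}$ with $\|\Delta\|\le\frac12$, then $\|\Delta\|_F/6\le\delta(V,V')\le\|\Delta\|_F$. This follows eigenvalue by eigenvalue.

After a linear transformation of $z$, the true covariance is $I$. After rescaling the parameters and dropping vanishing components, the model consists of the positive definite matrices $\sum_i\theta_iV_i$ with at most $d+1$ terms, where $\theta_i\ge0$, $V_i\succeq0$ and $\|V_i\|=1$. Fix $\epsilon=1/100$ and $r\ge1$. Let $\mathcal S_r$ be the set of model covariances with $r\le\delta(V,I)\le2r$.

*Step 1: cells.* Since $\log\cosh x\ge|x|-\log2$, every $V\in\mathcal S_r$ satisfies $e^{-10r^2}I\preceq V\preceq e^{10r^2}I$. In particular $\theta_i\le e^{10r^2}$.

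Divide the range of each $\theta_i$ into the interval $[0,\epsilon e^{-10r^2}/(d+1)]$ and at most $c\{r^2+\log(2d)\}$ intervals whose endpoints have ratio at most $1+\epsilon$. If $V,V'\in\mathcal S_r$ come from the same product cell, then
$$
\pm(V'-V)\preceq\epsilon V+\epsilon e^{-10r^2}I\preceq2\epsilon V .
$$
Thus $\Delta=V^{-1/2}(V'-V)V^{-1/2}$ satisfies $\|\Delta\|\le2\epsilon$ and $\|\Delta\|_F\le6\delta(V,V')\le24r$.

*Step 2: pieces.* For fixed $V$, these $\Delta$ lie in the linear space $\mathcal L_V$ spanned by the $V^{-1/2}V_iV^{-1/2}$, which has dimension at most $d+1$. A volume argument splits the part of $\mathcal S_r$ in each cell into at most $c^{d+1}$ pieces, each of diameter at most $\epsilon r$ in the norm $\|V^{-1/2}(\cdot)V^{-1/2}\|_F$.

Choose a new base point $V$ in each piece. This increases the norm by a factor of at most $(1-2\epsilon)^{-1}$. All $\Delta$ belonging to the piece then lie in
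$$
\mathcal B=\{\Delta\in\mathcal L_V:\ \|\Delta\|\le2\epsilon,\ \|\Delta\|_F\le2\epsilon r\}.
$$
Let $\mathcal H$ be twice a $\frac12$-net of $\mathcal B$, taken in the norm with unit ball $\mathcal B$. We may choose $\mathcal H\subset2\mathcal B$ with $|\mathcal H|\le5^{d+1}$. Every linear functional $l$ satisfies $\sup_{\mathcal B}l\le\max_{\mathcal H}l$.

*Step 3: brackets.* Put $x=V^{-1/2}z$ and $l(\Delta)=\frac12(x^\top\Delta x-\operatorname{tr}\Delta)$. For $H\in\mathcal H$ let $V_H=V^{1/2}(I-H)^{-1}V^{1/2}$. For $|s|\le\frac12$ we have $(1+s)^{-1}\ge1-s$ and $\log(1+s)\ge s-s^2$. Hence
$$
\log\frac{p_{V'}}{p_V}\le l(\Delta)+\tfrac12\|\Delta\|_F^2,\qquad \log\frac{p_{V_H}}{p_V}\ge l(H)-\tfrac12\|H\|_F^2 .
$$
Therefore $p_{V'}\le e^{10\epsilon^2r^2}\max_Hp_{V_H}$ for every $V'$ in the piece.

The triangle inequality gives $\delta(V_H,I)\ge r-4\epsilon r\ge r/2$. Markov's inequality for $(p_{V_H}/p_I)^{1/2}$ yields
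$$
\Pr\big(p_{V_H}\ge e^{-10\epsilon^2r^2}p_I\big)\le e^{5\epsilon^2r^2-r^2/8}\le e^{-r^2/10}.
$$

*Step 4: union bound.* Since $p_{\dot V}(z)\ge p_I(z)$,
$$
\Pr(\dot V\in\mathcal S_r)\le\big[c\{r^2+\log(2d)\}\big]^{d+1}e^{-r^2/10}.
$$
This is at most $e^{-r^2/20}$ once $r^2\ge t_0=c_1d\log(2d)$, for a sufficiently large absolute constant $c_1$. Write $\dot\delta=\delta(\dot V,I)$. Summing over $r,2r,4r,\dots$ gives
$$
\Pr(\dot\delta^2\ge t)\le2e^{-t/20}\qquad(t\ge t_0).\tag{9}
$$

*Step 5: the residual variance.* Return to the original coordinates, with $V$ the true covariance. On the common null space of the $K_i$, the matrix $V^{-1}\dot V$ acts as the scalar $\lambda=\dot\sigma^2/\sigma^2$. Hence $\xi=\log\cosh(\frac12\log\lambda)$ satisfies $\xi\le\dot\delta^2/\nu$.

From $e^{2\xi}=(1+\lambda)^2/(4\lambda)$ we obtain $\lambda\le4e^{2\xi}$ and
$$
(\lambda-1)^2=4\lambda(e^{2\xi}-1)\le32\,\xi e^{4\xi}.
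$$
For $\nu\ge\max(t_0,160)$, the tail bound (9) now gives
$$
\mathbb E(\lambda-1)^2\le\frac{32}{\nu}\Big(e^4t_0+\mathbb E\big[\dot\delta^2e^{\dot\delta^2/40};\ \dot\delta^2>t_0\big]\Big)\le\frac{c\,t_0}{\nu}.\qquad∎
$$

### S.3 Proof of Theorem 3.3

Since $\Psi=P(yy^\top-V_{\theta^*})P$, we have $\mathbb E_\theta U=F(\theta-\theta^*)$. Moreover, $F\xi=0$ holds if and only if $PV_\xi P=0$, and in that case $\xi^\top U=0$. Thus $U$ lies in the range of $F$.

For an estimand $Q=\gamma^\top M\gamma$, define the vector $b$ by
$$
b^\top\theta=\operatorname{tr}(MBV_\theta B^\top)-\operatorname{tr}(M_{uu}D_\theta),
$$
and put $\tilde Q=\tilde\gamma^\top M\tilde\gamma-b^\top\theta^*$. As $BV_{\theta^*}B^\top=\operatorname{diag}(\Sigma_{\hat\beta},\Sigma_{\tilde u})$, this recovers the predictors of Section 2.2 at $\theta^*$. For the residual variance, put $Q=\theta_0$, $\tilde Q=\theta_0^*$ and $b=(-1,0,\dots,0)^\top$.

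Since $\mathbb E_\theta\tilde\gamma=\mathbb E_\theta\gamma$, in all cases
$$
\mathbb E_\theta(\tilde Q-Q)=b^\top(\theta-\theta^*),\qquad \check Q=\tilde Q-b^\top F^+U.\tag{10}
$$

**Part (a).** Let sums run over the four terms. Theorem 3.1 at $\theta^*$ reads
$$
\hat\sigma_y^2=\sum\tilde Q+s^\top U,\qquad s=\frac{\theta_0^*}{n-1}(\theta_0^*,2\theta_1^*,\dots,2\theta_d^*)^\top .
$$
Take expectations and use $\mathbb E_\theta\hat\sigma_y^2=\sum\mathbb E_\theta Q$. This gives $(\sum b+Fs)^\top(\theta-\theta^*)=0$ on $\Theta$, so $\sum b=-Fs$. Consequently
$$
\sum\check Q=\sum\tilde Q+s^\top FF^+U=\hat\sigma_y^2 .
$$

**Part (b).** By (10), $\check Q$ has bias $b^\top(I-F^+F)(\theta-\theta^*)$. This vanishes if $b$ lies in the range of $F$.

Otherwise choose $\xi\in\ker F$ with $b^\top\xi\ne0$, scaled so that some $\theta$ and $\theta+\xi$ both lie in $\Theta$. The error contrasts have the same law at these two points, while the biases of $\check Q$ differ. Hence no competitor is unbiased at both.

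**Part (c).** An unbiased competitor has the form $\check Q+\zeta(z)$, with $\mathbb E_\theta\zeta=0$ on $\Theta$. We may assume $\mathbb E_{\theta^*}\zeta^2<\infty$.

The Gaussian likelihood ratio is differentiable in mean square at $\theta^*$, with derivative $U/2$. Differentiating $\mathbb E_\theta\zeta=0$ along segments from $\theta^*$ into the convex set $\Theta$ gives $\mathbb E_{\theta^*}[\zeta U]=0$.

At $\theta^*$, the estimator $\hat\beta$ is independent of $z$, and $u\mid z\sim\mathcal N(\tilde u,D-\Sigma_{\tilde u})$. Substitution shows that $\mathbb E_{\theta^*}[\tilde Q-Q\mid z]=0$. By (10), $\zeta$ is therefore orthogonal to $\check Q-Q$. Adding it increases the mean squared error by $\mathbb E_{\theta^*}\zeta^2$. ∎

### S.4 Proof of Lemma 4.1

Let $\kappa$ be an antiderivative of $\omega$. Then $\partial_a\tau_a(x)=2\{\kappa(a)-\kappa(g(x))\}$, so $a(x)$ is the unique solution of
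$$
w_+\kappa(a(x))=\sum_iw_i\kappa(g(x_i)).
$$
Integrating the derivative from $a(x)$ to $a$, and then integrating by parts, gives
$$
\sum_iw_i\tau_a(x_i)=T(x)+w_+\tau_a\big(h(a(x))\big).\tag{11}
$$

The function $\alpha(t)$ solves $\sum_iw_i\kappa(\alpha+t\eta_i)=w_+\kappa(a(m))$. As $\kappa$ is strictly increasing, the solution exists and is unique. It is smooth by the implicit function theorem, with $\alpha(0)=a(m)$ and $\alpha(1)=0$.

Differentiating this equation gives $\mathbf 1^\top W_t\,d\eta(t)/dt=0$. Thus $d\eta(t)/dt=\eta-\bar\eta_t\mathbf 1$, where $\bar\eta_t$ is the $W_t$-weighted mean of $\eta$. It follows that $W_t\,d\eta(t)/dt=C_{W_t}\eta$, and hence
$$
\frac d{dt}\sum_iw_i\tau_{a(m)}\big(h(\eta_i(t))\big)=2\{\eta(t)-a(m)\mathbf 1\}^\top C_{W_t}\eta=2t\,\eta^\top C_{W_t}\eta .
$$
The sum on the left equals $0$ at $t=0$ and $T(m)$ at $t=1$. Integration proves the formula. Each $C_{W_t}$ is positive semidefinite and annihilates $\mathbf 1$, which gives the remaining claims. ∎

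The largest coordinate of $\eta(t)$ is non-decreasing in $t$, and the smallest is non-increasing. The path therefore stays in $[\min_i\eta_i,\max_i\eta_i]$.

### S.5 Proof of Theorem 4.2

By (7), $\tau_a'(m_i)=2(\eta_i-a)q(\eta_i)$. Take $a=a(y)$, sum the definition of $\rho_a$ over $i$ with weights $w_i$, and apply (11) and Lemma 4.1. For every $\eta$ this gives
$$
T(y)=\eta^\top\Gamma\eta+w_+\tau_a(\bar m)+\sum_iw_i\rho_a(y_i,m_i)+2\phi\,(\eta-a\mathbf 1)^\top\nabla_\eta\log f(y\mid\eta).\tag{12}
$$

Let $\Lambda(t)$ be the integral of $f\big(y\mid a\mathbf 1+t(\eta-a\mathbf 1)\big)$. It is taken over $u$ for ML, and over $(\mu,\beta,u)$ for REML. By (R),
$$
\Lambda'(1)/\Lambda(1)=\dot{\mathbb E}\big[(\eta-a\mathbf 1)^\top\nabla_\eta\log f\big].
$$
Let $G_t$ be the law of $tu$ under the fitted $G$.

For ML, $\Lambda(t)$ is the likelihood at the admissible parameter $(a+t(\dot\mu-a),\,t\dot\beta,\,G_t)$. It is maximal at $t=1$, so $\Lambda'(1)=0$.

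For REML, the substitution $(\mu,\beta)\mapsto(a+t(\mu-a),t\beta)$ gives $\Lambda(t)=t^{-(k+1)}L_R(G_t)$. The second factor is maximal at $t=1$, so $\Lambda'(1)/\Lambda(1)=-(k+1)$.

The last term of (12) thus has expectation $-2\iota(k+1)\phi$. Taking $\dot{\mathbb E}$ in (12) proves (8).

In the Gaussian case, $\tau_a(x)=(x-a)^2$, $\rho_a(y,m)=(y-m)^2$ and $\Gamma=C$. Under the flat prior,
$$
\dot{\mathbb E}\beta=\hat\beta,\qquad u\mid y\sim\mathcal N(\tilde u,D-\Sigma_{\tilde u}),\qquad \varepsilon\mid y\sim\mathcal N(RPy,R-RPR),
$$
all evaluated at the fit. This identifies $\dot T_Z$ and $\dot T_{X\times Z}$. Since $P\mathbf 1=0$,
$$
\dot T_\varepsilon=\dot{\mathbb E}\big[\varepsilon^\top\varepsilon+(\mathbf 1^\top\varepsilon)^2/n\big]-2\dot\sigma^2=(n-1)\dot\sigma^2+\dot\sigma^2\operatorname{tr}(\dot\Psi\dot R).
$$
The trace vanishes by the REML equation for $\sigma^2$. Finally, $\dot T_X=(n-1)\dot S_X^2$ follows by comparing (8) with Theorem 3.1. ∎

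### S.6 Proof of Theorem 4.3

Put $s(y,m)=(y-m)q(g(m))$ and
$$
\Xi(y,m)=\big(s(y,m),\ s(y,m)g(m),\ \chi(y)\big),\qquad J(y,m)=\tau(y)-e(m)-\rho(y,m).
$$
Suppose a weighted sample has $\sum_iw_i\Xi(y_i,m_i)=0$. Then the $m_i$ solve the likelihood equations of the GLM with covariate $g(m_i)$, or with no covariate if these values coincide. By hypothesis, $\sum_iw_iJ(y_i,m_i)=0$.

The positive combinations of values of $\Xi$ fill $\mathbb R^3$. Indeed, the choice $y=m$ produces $(0,0,\pm1)$. The choices $y>m$ and $y<m$ then produce $\pm(1,g(m),0)$ for every $m$.

The map $\sum_iw_i\Xi(y_i,m_i)\mapsto\sum_iw_iJ(y_i,m_i)$ is well defined. To compare two samples that represent the same vector, append to both a sample that represents its negative. The map is additive and positively homogeneous, hence linear. So there are constants $c_1,c_2,c_3$ with
$$
\tau(y)-e(m)-\rho(y,m)=(y-m)\,q(g(m))\{c_1+c_2g(m)\}+c_3\chi(y).
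$$
Setting $y=m$ gives $\tau=e+c_3\chi$. Substitute this, divide by $y-m$, and let $y\to m$. This shows that $e$ is differentiable, with
$$
e'(m)=q(g(m))\{c_1+c_2g(m)\}.
$$
The minimum at $h(a)$ forces $c_1=-c_2a$ and $c_2\ge0$. Thus $e=\frac12c_2\tau_a$, and then $\rho=\frac12c_2\rho_a$.

Finally, $\rho_a\ge0$ if and only if $\tau_a$ is convex, that is, if and only if $q(s)+(s-a)q'(s)\ge0$ for all $s$. This holds for every real $a$ exactly when $q'=0$. ∎

### S.7 Verification of Condition (R)

Consider the Gaussian family with identity link, the binomial with logit, probit or complementary log-log link, and the Poisson, gamma and fixed-shape negative binomial with log link. Assume that $\|u\|$ has all exponential moments. In this section constants may depend on the data.

In each case $\omega$ decays at least exponentially towards any attainable endpoint of $\mathcal M$, so $\tau_a(y_i)$ is finite. The log-density $\ell_i(\eta_i)$ of each observation is concave and bounded above, and
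$$
|\ell_i'|\le c(1+|\eta_i|+|\ell_i|).
$$
The function $\omega$ is bounded, except in the Poisson case, where it is increasing and $\omega(\eta_i)$ obeys the same bound.

By the remark ending S.4, every integrand in (R) is at most a polynomial in $(\mu,\beta,u)$ times $(1+\sum_i|\ell_i|)f\le c\sqrt f$. The same holds for the derivative in $t\in[\frac12,2]$, with $f$ evaluated at the rescaled predictor. As $f$ is bounded, dominated convergence proves (R) for ML.

For REML, assume that the data are not separated, meaning that the likelihood with $u=0$ tends to zero along every ray of $(\mu,\beta)$. Let $\mathcal R_i\subset\mathbb R$ be the closed cone of directions in which $\ell_i$ does not tend to $-\infty$. Concavity gives
$$
\ell_i(s)\le c-c'\operatorname{dist}(s,\mathcal R_i)
$$
for some $c'>0$. The column space of $\tilde X$ meets $\prod_i\mathcal R_i$ only at $0$. Hence
$$
f\le c\exp\{-c''\|(\mu,\beta)\|+c\|u\|\}
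$$
for some $c''>0$, uniformly in $t\in[\frac12,2]$. Dominated convergence applies again. ∎
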